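# A uniform bound for the depth of fiber cones in terms of Hilbert coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an $\mathfrak m$-primary ideal in a $d$-dimensional Cohen–Macaulay local ring. Assuming $\operatorname{depth}G(I)\ge d-1$, Jayanthan and Verma proved that the fiber cone has depth at least $d-1$ exactly when the Hilbert coefficient $g_1$ attains its upper bound. We prove a version for arbitrary distance from the bound. If the second coefficient $g_2$ falls short of its upper bound by $\delta$, then $\operatorname{depth}F(I)\ge\min\{d-\beta(\delta),\operatorname{depth}G(I)+1\}$ for a universal function $\beta$. The same function bounds $d-\operatorname{depth}G(I)$ in terms of $e_2$. The results hold in every characteristic, including mixed characteristic. We also show that $g_1$ alone gives no such bound, that $\beta$ must grow at least exponentially, and that its existence implies Stillman's conjecture.

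## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Cohen–Macaulay local ring of dimension $d\ge2$ with infinite residue field, and $\lambda$ denotes length. Let $\{I_n\}$ be a Hilbert filtration: a descending multiplicative filtration of ideals with $I_0=R$, with $I_1$ being $\mathfrak m$-primary, and with $I_{n+1}=I_1I_n$ for $n\gg0$. Let $J=(x_1,\dots,x_d)$ be a minimal reduction of $I_1$, and let $K\supseteq I_1$ be an ideal. Put
$$G=\bigoplus_{n\ge0}I_n/I_{n+1},\qquad \gamma=\operatorname{depth}G,\qquad F=\bigoplus_{n\ge0}I_n/KI_n .$$
We allow $K=R$, except in statements about $F$. The classical fiber cone is the case $I_n=I^n$, $K=\mathfrak m$.

For $n\gg0$ write
$$\lambda(R/KI_n)=\sum_{i=0}^d(-1)^ig_i\binom{n+d-1-i}{d-i}.$$
For $K=R$ the $g_i$ are the usual Hilbert coefficients $e_i$. Set $v_n=\lambda(KI_n/JKI_{n-1})$, and define the *defects*
$$\delta_i(K)=\sum_{n\ge1}\binom{n-1}{i-1}v_n+(-1)^i\lambda(R/K)-g_i\qquad(1\le i\le d).$$
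In particular,
$$\delta_1(K)=\sum_{n\geq 1} v_n-\lambda(R/K)-g_1,\qquad \delta_2(K)=\sum_{n\geq 1}(n-1)v_n+\lambda(R/K)-g_2 .$$
Put $\delta(K)=\max\{\delta_1(K),\delta_2(K)\}$. By Lemma 4.2, $\delta_1$ and $\delta_2$ are nonnegative and vanish together. In the two main cases, $K=\mathfrak m$ and $K=R$, one has $\delta(K)=\delta_2(K)$.

### Known results

Jayanthan and Verma [JV, Theorem 5.3] proved that if $\gamma\ge d-1$ and $I_{n+1}\subseteq KI_n$ for all $n$, then
$$\operatorname{depth}F\ge d-1\iff\delta_1(K)=0.$$
The hypothesis on $\gamma$ was analysed by Rossi and Valla [RV, §5.1] and by D'Cruz [D, §§4–5]. Their results show that $\delta_1(K)=0$ implies $\operatorname{depth}F\ge\min\{d-1,\gamma+1\}$, with $\operatorname{depth}F=\gamma+1$ if $\gamma\le d-2$. Other depth bounds are known when lengths such as $v_1$ or $\sum v_n$ equal one or two [JV2, JN].

For $K=R$, Huckaba and Marley [HM] proved that $\delta_1(R)=0$ if and only if $\gamma\ge d-1$. For adic filtrations more is known.

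* Wang [W] proved that $\delta_1(R)=1$ implies $\gamma\ge d-2$; see also Polini [P]. He conjectured that $\gamma\ge d-1-\delta_1(R)$ in general, and later found a counterexample with $d=6$. See [CE] for this history and for partial results.
* Corso, Polini and Rossi [CPR] proved that $\delta_2(R)\le2$ implies $\gamma\ge d-2$. For integrally closed ideals, $\delta_2(R)\le4$ suffices.

Extremal values of $e_2$ in non-Cohen–Macaulay rings are treated in the recent paper [DMP].

To my knowledge, no bound on $d-\operatorname{depth}F$ or $d-\gamma$ in terms of the defects alone was known for arbitrary values of the defects. For $F$ this is so even when $G$ is Cohen–Macaulay.

### New results

**Theorem A.** *There is a nondecreasing function $\beta:\mathbb N\to\mathbb N$, with $\beta(0)=1$, such that the following hold for all $R$, $\{I_n\}$, $J$ and $K$ as above.*

1. *We have*
$$\operatorname{depth}F\ \ge\ \min\{d-\beta(\delta(K)),\ \gamma+1\}.$$
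*If $\gamma<d-\beta(\delta(K))$, then $\operatorname{depth}F=\gamma+1$.*

2. *We have $\gamma\ge d-\beta(\delta(R))$. Hence, with no hypothesis on $G$,*
$$\operatorname{depth}F\ \ge\ d-\max\{\beta(\delta(K)),\ \beta(\delta(R))-1\}.$$

3. *We have*
$$\sum_{n\ge0}\lambda(R/KI_n)t^n=\frac{e_0t}{(1-t)^{d+1}}+\frac{\lambda(R/K)-\sum_{n\ge1}v_nt^n+D_K(t)}{(1-t)^d},\tag{1}$$
*where $D_K$ belongs to a finite set of polynomials depending only on $\delta(K)$. In particular, all $|\delta_i(K)|$ are bounded in terms of $\delta(K)$ alone.*

The bounds are independent of the dimension, multiplicity, embedding dimension, reduction number and characteristic. The case $\delta(K)=0$ of part 1 is the depth bound of [JV] as improved in [RV] and [D].

The next theorem gives explicit bounds for small defects. It also determines exactly what $\delta_1$ says about the depth under the hypothesis of [JV].

**Theorem B.**

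1. *In parts 1 and 2 of Theorem A, $\beta(\delta(K))$ may be replaced by $2$ if $\delta_1(K)=1$. It may be replaced by $\max\{1,\delta_2(K)\}$ if $KI_1\cap J=KJ$ and $\delta_2(K)\le3$. Both statements include the case $K=R$.*

2. *Suppose $\gamma\ge d-1$. Then $(\delta_1(K),\operatorname{depth}F)$ is one of the pairs*
$$(0,d),\quad(0,d-1),\quad(1,d-2),\quad(a,f)\ \text{ with } a\ge2,\ 0\le f\le d-2 .$$
*For every $d\geq 2$, each of these pairs occurs for an adic filtration with $K=\mathfrak m$ and $G$ Cohen–Macaulay.*

The cases $\delta_1=1$ and $\delta_2\le2$ are the fiber cone counterparts of the results of [W] and [CPR]. Part 2 contains the equivalence of [JV]. It also shows that $\delta$ cannot be replaced by $\delta_1$ in Theorem A.

The examples come from a realization theorem.

**Theorem C.** *Let $k$ be an infinite field and let $\mathfrak a$ be a nonzero proper homogeneous ideal of $B=k[x_1,\dots,x_d]$, minimally generated by forms $f_1,\dots,f_s$. Put*
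$$\Delta=\sum_i\deg f_i-\deg\gcd(f_1,\dots,f_s).$$
*There is a $d$-dimensional Cohen–Macaulay local ring $(R,\mathfrak m)$ with $\mathfrak m$-primary ideals $I$ and $\mathfrak q$, having a common minimal reduction $J$, such that:*

1. *$G(I)$ is Cohen–Macaulay and $\operatorname{depth}F(I)=\operatorname{depth}B/\mathfrak a$. The $I$-adic filtration has $\delta_1(\mathfrak m)=s-1$ and $\delta_2(\mathfrak m)=\Delta$.*
2. *The $\mathfrak q$-adic filtration has $\delta_1(R)=s-1$ and $\delta_2(R)=\Delta$. If $s\ge2$, then $\operatorname{depth}G(\mathfrak q)=\operatorname{depth}B/\mathfrak a$.*

**Corollary D.** *Every function $\beta$ as in Theorem A satisfies*
$$\operatorname{pd}B/\mathfrak a\le\beta\Big(\sum_i\deg f_i\Big)\qquad\text{and}\qquad\beta(5r+1)\ge2r+\binom{2r}{r}\quad(r\ge1).$$
*Moreover, in every dimension $d\ge2$ there is an adic filtration with $\delta_1(R)=2$ and $\gamma=0$. So Wang's conjecture cannot be repaired by using any other function of $\delta_1(R)$.*

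Our proof of Theorem A uses the solution of Stillman's conjecture by Ananyan and Hochster [AH]. Corollary D shows that Theorem A in turn implies that conjecture. We obtain $\beta$ by an explicit recursion from a function in [AH], and we do not determine its optimal growth.

Their theorem does not apply directly, for two reasons. The defects do not bound the number of generators of the relevant Sally module. Also, in mixed characteristic that module need not be defined over a polynomial ring over a field. Sections 2 and 3 deal with these two points.

## 2. Saturated submodules of free modules

Let $B=k[T_1,\dots,T_d]$ be standard graded over a field. In this section modules are finitely generated and graded, and maps preserve degree. Put
$$\kappa_X(t)=(1-t)^d\sum_n\lambda(X_n)t^n,\qquad \operatorname{wt}X=\kappa_X'(1).$$
Then $\kappa_X(1)=\operatorname{rank}X$. The *weight* $\operatorname{wt}$ is additive on short exact sequences, and $\operatorname{wt}B(-a)=a$.

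If $X$ is torsion, the associativity formula for multiplicities gives
$$\operatorname{wt}X=-\sum_{(p)}\lambda(X_{(p)})\deg p,\tag{2}$$
where $(p)$ runs over the homogeneous primes of height one. So if $\mathfrak a\neq0$ is a homogeneous ideal whose elements have greatest common divisor $f$, then
$$\operatorname{wt}\mathfrak a(-a)=a+\deg f.\tag{3}$$

For $X$ concentrated in positive degrees, put
$$\|X\|=\sum_{i,n}n\,\dim_k\operatorname{Tor}_i^B(X,k)_n .$$
This is the sum of the degrees of all basis elements in a minimal free resolution of $X$. Thus $|\operatorname{wt}X|\le\|X\|$. In a short exact sequence, each of the three values of $\|\cdot\|$ is at most the sum of the other two, by the long exact sequence of Tor.

We use the following result.

**Theorem 2.1** ([AH, Theorem D(a)]). *Consider a homogeneous matrix over a polynomial ring over an algebraically closed field. The length, ranks and twists of the minimal free resolution of its image are bounded in terms of the size of the matrix and its degrees, independently of the field and the number of variables.*

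Betti numbers do not change under field extension, so the theorem holds over every field. It therefore provides a nondecreasing function $\alpha$ with the following property. Let $\varphi:P_1\to P_0$ be a map of free $B$-modules of ranks at most $m$, with all basis degrees in $[-m,m]$ and those of $P_1$ positive. Then $\|\ker\varphi\|\le\alpha(m)$.

**Lemma 2.2.** *Let $P$ be a free $B$-module generated in positive degrees, and let $Z\subseteq P$ be a graded submodule with $P/Z$ torsion-free. If $\operatorname{wt}Z\le c$, where $c\in\mathbb N$, then*
$$\|Z\|\le\Phi(c):=\alpha(c^2+c).$$

No bound on the rank of $P$ is assumed.

*Proof.* We may assume $\rho=\operatorname{rank}Z\geq 1$. Let $\epsilon_1,\dots,\epsilon_N$ be a homogeneous basis of $P$, of degrees $b_j\ge1$. After discarding basis vectors, we may assume that no coordinate vanishes identically on $Z$.

Choose independent homogeneous elements $z_1,\dots,z_\rho\in Z$, and let $Z_0$ be their span. Let $g$ be the gcd of the maximal minors of their coordinate matrix. Write these minors as $g\omega_\sigma$, where $\sigma$ runs over the $\rho$-subsets of $\{1,\dots,N\}$.

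The module $Z/Z_0$ is the torsion submodule of $P/Z_0$. By the Smith normal form over $B_{(p)}$, its length at a height one prime $(p)$ is the exponent of $p$ in $g$. Hence (2) gives $\operatorname{wt}Z=\sum\deg z_i-\deg g$. It follows that
$$\deg\omega_\sigma+\sum_{j\in\sigma}b_j=\operatorname{wt}Z\le c\qquad\text{whenever }\omega_\sigma\ne0 .$$
Every index $j$ lies in such a $\sigma$, because a nonzero row of a matrix extends to a basis of its row space. So $\rho$, all the $b_j$, and the degrees of all nonzero $\omega_\sigma$ are at most $c$.

Renumber so that $f=\omega_{\{1,\dots,\rho\}}\neq0$, and let $P'=\bigoplus_{i\le\rho}B\epsilon_i$. Since $P/Z$ is torsion-free, $w\in P$ lies in $Z$ if and only if it lies in the span of the $z_i$ over the fraction field. By Cramer's rule, this means that
$$fw_j=\theta_j(w_1,\dots,w_\rho)\qquad\text{for all }j>\rho.$$
Here $\theta_j:P'\to B(\deg f-b_j)$ is a linear map whose coefficients are among the $\pm\omega_\sigma$.

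For $E\subseteq\{\rho+1,\dots,N\}$ put
$$Z_E=\{w\in P':\theta_j(w)\in fB\text{ for all }j\in E\}.$$
Projection to $P'$ identifies $Z$ with $Z_{\{\rho+1,\dots,N\}}$.

The module $P'/Z_E$ is a quotient of $P'/fP'$, and it embeds in a direct sum of shifts of $B/fB$. So its associated primes are generated by prime factors of $f$, and
$$\ell(E):=\sum_{(p)\ni f}\lambda\big((P'/Z_E)_{(p)}\big)\le\rho\deg f\le c^2 .$$
Suppose $Z_{E\cup\{j\}}\subsetneq Z_E$. The quotient is a nonzero submodule of $P'/Z_{E\cup\{j\}}$, so it is nonzero at one of these primes. Hence $\ell(E\cup\{j\})>\ell(E)$.

Starting from $E=\emptyset$, we therefore reach a set $E$ with $|E|\le c^2$ and $Z_E=Z_{\{\rho+1,\dots,N\}}$. For this set, $Z$ is isomorphic to the kernel of
$$P'\oplus\bigoplus_{j\in E}B\epsilon_j\longrightarrow\bigoplus_{j\in E}B(\deg f-b_j),\qquad w\longmapsto\big(\theta_j(w_1,\dots,w_\rho)-fw_j\big)_{j\in E}.$$
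Both ranks are at most $c^2+c$, and all basis degrees lie in $[-c,c]$. Thus $\|Z\|\le\alpha(c^2+c)$. ∎

## 3. Torsion-free modules over an Artinian base

Let $(A,\mathfrak m_A,k)$ be an Artinian local ring. Put $A[T]=A[T_1,\dots,T_d]$ and $B=k[T]$. Call an $A[T]$-module *torsion-free* if every polynomial with nonzero image in $B$ acts injectively on it. Write $H_i(X)$ for Koszul homology with respect to $T_1,\dots,T_d$. For a $B$-module, $H_i(X)=\operatorname{Tor}_i^B(X,k)$.

In this section $M$ is a finitely generated, graded, torsion-free $A[T]$-module concentrated in positive degrees. Define $\kappa_M$ as in Section 2, and put
$$D_M(t)=\sum_n\lambda\big((M/TM)_n\big)t^n-\kappa_M(t)=\sum_{i\ge1}\sum_n(-1)^{i-1}\lambda\big(H_i(M)_n\big)t^n.\tag{4}$$
The second equality is the Euler characteristic of the Koszul complex.

We filter $M$ by adding one generator at a time, in the spirit of Polini's filtration of the Sally module [P]. Choose a composition series of each $A$-module $(M/TM)_n$. Lift generators of its factors to $M_n$, and list all these lifts in order of increasing degree, following the composition series within each degree.

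Let $M^j$ be the submodule generated by the first $j$ lifts. The ideal $\mathfrak m_A$ multiplies the $j$th lift into $M^{j-1}$. We obtain
$$0=M^0\subset M^1\subset\dots\subset M^N=M,\qquad M^j/M^{j-1}\cong(B/\mathfrak a_j)(-a_j).\tag{5}$$
Here the $\mathfrak a_j$ are proper homogeneous ideals, $1\le a_1\le\dots\le a_N$, and $\sum_jt^{a_j}$ is the Hilbert series of $M/TM$.

Call $j$ *defective* if $\mathfrak a_j\ne0$, and in that case let $h_j$ be the gcd of $\mathfrak a_j$. Put $X_j=\mathfrak a_j(-a_j)$. Then $D_M=\sum_j\kappa_{X_j}$, so (3) gives
$$D_M(1)=\#\{\text{defective }j\},\qquad D_M'(1)=\sum_j\operatorname{wt}X_j=\sum_{j\text{ defective}}(a_j+\deg h_j).\tag{6}$$

**Theorem 3.1.** *There is a nondecreasing function $\Psi$, with $\Psi(0)=0$ and independent of $A$, $d$ and $M$, such that $D_M'(1)\le c$ implies*
$$\sum_{i\ge1}\sum_nn\,\lambda\big(H_i(M)_n\big)\le\Psi(c).$$

*Proof.* Put $s_j=\sum_{l\le j}\|X_l\|$. For $i\ge1$ we have
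$$H_i(M^l/M^{l-1})\cong\operatorname{Tor}_{i-1}^B(X_l,k).\tag{7}$$
So the sum in the statement is at most $s_N$. By (6) there are at most $c$ defective indices, and each has $\operatorname{wt}X_j\le c$. We will prove that for defective $j$,
$$\|X_j\|\le2s_{j-1}+\Phi(2s_{j-1}+c).\tag{8}$$
The theorem then follows by taking $\Psi(c)$ to be the $c$th iterate of $s\mapsto3s+\Phi(2s+c)$, evaluated at $0$.

*Step 1: a regular base ring.* By Cohen's structure theorem there is a discrete valuation ring $(W,\pi)$ and a local homomorphism $W\to A$ inducing an isomorphism on residue fields. If $A$ contains a field, take $W=k[[\pi]]$ with $\pi\mapsto0$. Otherwise take a Cohen ring.

Let $Q=W[T]$, with $\deg\pi=0$, so that $B=Q/\pi Q$. For a graded $B$-module $Y$, the Koszul complex on $\pi,T_1,\dots,T_d$ gives
$$\operatorname{Tor}_i^Q(Y,k)\cong H_i(Y)\oplus H_{i-1}(Y).\tag{9}$$

*Step 2: removing the last defect.* Let $M^+$ be the fiber product of $M^j$ and $B(-a_j)$ over $(B/\mathfrak a_j)(-a_j)$. There are exact sequences
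$$0\to M^{j-1}\to M^+\to B(-a_j)\to0,\qquad 0\to X_j\to M^+\to M^j\to0.\tag{10}$$
By (9), $\operatorname{Tor}_i^Q(B,k)=0$ for $i\ge2$. The first sequence in (10), together with (5), (7) and (9), therefore gives
$$\sum_{i\ge2}\sum_nn\,\dim_k\operatorname{Tor}_i^Q(M^+,k)_n\le2s_{j-1}.\tag{11}$$

Let $P_\bullet$ be the minimal graded $Q$-free resolution of $M^+$, and put $\bar P_\bullet=P_\bullet/\pi P_\bullet$. Each $\bar P_i$ is a free $B$-module generated in positive degrees. The homology of $\bar P_\bullet$ is $\operatorname{Tor}^Q_\bullet(M^+,B)$. It vanishes in homological degrees at least $2$, and it equals $(0:_{M^+}\pi)$ in homological degree $1$.

Put
$$C=\operatorname{im}(\bar P_2\to\bar P_1),\qquad Y=\ker(\bar P_1\to\bar P_0).$$
Then $Y/C\cong(0:_{M^+}\pi)$. Also $\bar P_{\ge2}$ is a $B$-free resolution of $C$, so $\|C\|\le2s_{j-1}$ by (11).

*Step 3: a saturated submodule.* The submodule $X_j\subseteq M^+$ is killed by $\pi$. Let $Z\subseteq Y$ be its preimage, so that
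$$0\to C\to Z\to X_j\to0$$
is exact. By the second sequence in (10), $Y/Z$ embeds in $(0:_M\pi)$. The latter is a torsion-free $B$-module, since $M$ is torsion-free. Moreover, $\bar P_1/Y$ embeds in $\bar P_0$. Hence $\bar P_1/Z$ is torsion-free.

Finally, $\operatorname{wt}Z=\operatorname{wt}C+\operatorname{wt}X_j\le2s_{j-1}+c$. Lemma 2.2 gives $\|Z\|\le\Phi(2s_{j-1}+c)$. Since $\|X_j\|\le\|Z\|+\|C\|$, this proves (8). ∎

For small defects we need more precise information.

**Lemma 3.2.** *If $l$ is the first defective index, then $\mathfrak a_l=(h_l)$ is principal; in particular $\deg h_l\ge1$. Suppose also that $j$ is the second defective index, that $\deg h_l=1$, and that $\deg h_j=0$. Then $\mathfrak a_j$ is a complete intersection of height two.*

*Proof.* Identify the primes of $A[T]$ with those of $B$. For a prime $\mathfrak p$ of height at least two, write $\mathcal H^i(X)=H^i_{\mathfrak p}(X_{\mathfrak p})$ for local cohomology. Then $\mathcal H^1(B)=0$, and $\mathcal H^0(M^m)=0$ for all $m$ by torsion-freeness. Thus
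$$\mathcal H^0(B/\mathfrak a_m)\hookrightarrow\mathcal H^1(M^{m-1})\qquad\text{for every } m.$$

For $m=l$ the right side vanishes. So all associated primes of $B/\mathfrak a_l$ have height one, and $\mathfrak a_l$ is principal.

For $m=j$ the right side is a subquotient of $\mathcal H^1(B/(h_l))$. It is therefore killed by $h_l$, and it vanishes if $\operatorname{ht}\mathfrak p\ge3$. Since $\deg h_j=0$, the ideal $\mathfrak a_j$ has height at least two. Hence every associated prime $\mathfrak p$ of $B/\mathfrak a_j$ has height two, and $h_l$ kills $(B/\mathfrak a_j)_{\mathfrak p}$. It follows that $h_l\in\mathfrak a_j$. Now $\mathfrak a_j/(h_l)$ is an unmixed ideal of height one in the polynomial ring $B/(h_l)$, so it is principal. ∎

## 4. Proofs of the depth bounds

Let $T_i$ act as multiplication by $x_i$, raising degree by one, on
$$L_K=\bigoplus_{n\ge0}R/KI_n,\qquad U_K=\bigoplus_{n\ge0}R/KJ^n,\qquad S_K=\bigoplus_{n\ge0}KI_n/KJ^n.$$
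These are graded $R[T]$-modules, as are $F$ and $G$, and $L_K=U_K/S_K$. The module $S_K$ is a version of Vasconcelos' Sally module [V]. The graded pieces of the Koszul complex of $L_K$ are the complexes used in [HM] and [D].

Since $I_n=JI_{n-1}$ for $n\gg0$, the module $S_K$ is finitely generated. Its components have finite length, and its degree zero component is zero. So it is an $A[T]$-module concentrated in positive degrees, where $A=R/\mathfrak m^r$ for some $r$. Also $\lambda((S_K/TS_K)_n)=v_n$. Write $D_K=D_{S_K}$.

**Lemma 4.1.** *The module $S_K$ is torsion-free, and $H_{i+1}(L_K)\cong H_i(S_K)$ for $i\ge1$. Formula (1) holds with this $D_K$, and*
$$D_K(t)/t\equiv\sum_{i=1}^d\delta_i(K)(t-1)^{i-1}\pmod{(t-1)^d}.\tag{12}$$

*Proof.* Put $J^m=R$ for $m\le0$. Then $U_K$ is the increasing union of the submodules $U_K^s=\bigoplus_nJ^{n-s}/KJ^n$ for $s\ge0$. Since $x_1,\dots,x_d$ is a regular sequence and $J\subseteq K$,
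$$U_K^0\cong(R/K)[T],\qquad U_K^s/U_K^{s-1}\cong(R/J)[T](-s)\quad(s\ge1).$$
Each $U_K^s$ therefore has a finite filtration whose factors are shifts of $B$. So polynomials with nonzero image in $B$ act injectively on $U_K$, and $H_i(U_K)=0$ for $i\ge1$. This proves the first two assertions.

As $\lambda(R/J)=e_0$, the Hilbert series of $U_K$ is
$$\frac{\lambda(R/K)}{(1-t)^d}+\frac{e_0t}{(1-t)^{d+1}}.$$
Subtracting the Hilbert series of $S_K$ gives (1).

The left side of (1) differs by a polynomial from $\sum_{i=0}^d(-1)^ig_i\,t/(1-t)^{d-i+1}$. Multiplying by $(1-t)^{d+1}/t$ and expanding at $t=1$, we obtain
$$\frac{\sum v_nt^n-\lambda(R/K)-D_K(t)}{t}\equiv\sum_{i=1}^dg_i(t-1)^{i-1}\pmod{(t-1)^d}.$$
The coefficient of $(t-1)^{i-1}$ is $\binom{n-1}{i-1}$ in $t^{n-1}$, and it is $(-1)^i$ in $-1/t$. This gives (12). ∎

Apply the filtration (5) to $M=S_K$. By (6) and (12),
$$\begin{aligned}\delta_1(K)&=D_K(1)=\#\{\text{defective }j\},\\ \delta_2(K)&=D_K'(1)-D_K(1)=\sum_{j\text{ defective}}(a_j-1+\deg h_j).\end{aligned}\tag{13}$$

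**Lemma 4.2.** *The numbers $\delta_1(K)$ and $\delta_2(K)$ are nonnegative, and one vanishes if and only if the other does.*

*Suppose $KI_1\cap J=KJ$, which holds for $K=\mathfrak m$ and $K=R$. Then $a_j\ge2$ for every defective $j$. Hence either both defects vanish or $\delta_2(K)\ge\delta_1(K)+1$.*

*Proof.* The first assertion follows from (13) and Lemma 3.2. The equality $\mathfrak mI_1\cap J=\mathfrak mJ$ is a standard property of minimal reductions.

Suppose $KI_1\cap J=KJ$. The natural map $S_K\to U_R$ embeds $KI_1/KJ$ in $R/J$, which is the degree one component of $U_R^1\cong(R/J)[T](-1)$. The submodule of $S_K$ generated in degree one is $M^{v_1}$. Its image in $U_R^1$ therefore has Hilbert series $v_1t/(1-t)^d$.

On the other hand, $M^{v_1}$ is filtered by the $v_1$ modules $(B/\mathfrak a_j)(-1)$ with $j\le v_1$. So all these $\mathfrak a_j$ are zero. The last assertion now follows from (13) and Lemma 3.2. ∎

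For a graded $R[T]$-module $X$ put $p(X)=\sup\{i:H_i(X)\ne0\}$. By depth sensitivity of the Koszul complex,
$$p(F)=d-\operatorname{depth}F,\qquad p(G)=d-\gamma.$$
Put $q(K)=\max\{1,p(L_K)\}$. By Lemma 4.1, $q(K)$ is the least $q\ge1$ such that $H_i(S_K)=0$ for all $i\ge q$.

The next lemma is essentially known [HM, RV, D]. We include the proof because we do not assume $I_{n+1}\subseteq KI_n$.

**Lemma 4.3.** *We have $p(L_R)=d-\gamma$, and hence $\gamma\ge d-q(R)$. Moreover:*

* *(a) $\operatorname{depth}F\ge\min\{d-q(K),\gamma+1\}$.*
* *(b) If $\gamma<d-q(K)$, then $\operatorname{depth}F=\gamma+1$.*
* *(c) If $\gamma\ge d-1$, then $H_{i+1}(F)\cong H_i(S_K)$ for all $i\ge1$.*

*Proof.* The exact sequence $0\to G\to L_R(1)\to L_R\to0$ gives $p(G)\le p(L_R)$. Conversely, if $H_i(G)=0$, then $H_i(L_R)_{n+1}$ embeds in $H_i(L_R)_n$ for all $n$. These modules vanish for $n<0$, so $H_i(L_R)=0$. Thus $p(L_R)=p(G)$.

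The exact sequence $0\to F\to L_K\to L_R\to0$ gives
$$H_{i+1}(L_R)\to H_i(F)\to H_i(L_K)\to H_i(L_R)\to H_{i-1}(F).$$
Hence $p(F)\le\max\{q(K),d-\gamma-1\}$, which is (a).

If $i=d-\gamma>q(K)$, then the nonzero module $H_i(L_R)$ embeds in $H_{i-1}(F)$. Together with (a), this proves (b).

If $\gamma\ge d-1$, then $H_i(F)\cong H_i(L_K)$ for $i\ge2$. Now (c) follows from Lemma 4.1. ∎

**Proof of Theorem A.** Set $\beta(c)=\max\{1,\Psi(2c)\}$, so that $\beta(0)=1$. By (13), $D_K'(1)=\delta_1(K)+\delta_2(K)\le2\delta(K)$. Theorem 3.1 gives
$$\sum_{i\ge1}\sum_nn\,\lambda\big(H_i(S_K)_n\big)\le\beta(\delta(K)).\tag{14}$$
Since $S_K$ lives in positive degrees, $H_i(S_K)_n\ne0$ forces $n\ge i+1$. Therefore $q(K)\le\beta(\delta(K))$. Parts 1 and 2 follow from Lemma 4.3.

By (4) and (14), both the degree of $D_K$ and the sum of the absolute values of its integer coefficients are at most $\beta(\delta(K))$. There are finitely many such polynomials. With Lemma 4.1, this proves part 3. ∎

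**Proof of Theorem B, except for the existence statement.** Suppose $\delta_1(K)=0$. Then there are no defective indices, so $q(K)=1$.

Suppose $\delta_1(K)=1$. The only nonzero ideal $\mathfrak a_j$ is principal by Lemma 3.2. By (7), $H_i(S_K)=0$ for $i\ge2$, so $q(K)\le2$.

Now suppose $KI_1\cap J=KJ$ and $0<\delta_2(K)\le3$. By Lemma 4.2, either $\delta_1(K)=1$ and $\delta_2(K)\geq 2$, which was just treated, or $(\delta_1(K),\delta_2(K))=(2,3)$. In the latter case, (13) and Lemmas 3.2 and 4.2 force the two defective indices $l<j$ to satisfy $\deg h_l=1$ and $\deg h_j=0$. Lemma 3.2 and (7) then give $H_i(S_K)=0$ for $i\ge3$, so $q(K)\le3$. Part 1 follows from Lemma 4.3.

For part 2, let $\gamma\ge d-1$. Lemma 4.3(c) gives
$$q(K)=\max\{1,\ d-\operatorname{depth}F\}.$$
If $\delta_1(K)>0$, then $D_K\ne0$, so $q(K)\ge2$ by (4). Thus $q(K)=1$ if and only if $\delta_1(K)=0$, and $q(K)=2$ if $\delta_1(K)=1$. Only the listed pairs are possible. ∎

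## 5. Sharpness

**Proof of Theorem C.** Put $b_i=\deg f_i$ and $N=2+\max b_i$. Let $C=B[z]/(z^N)$, with $\deg z=1$. Let $V$ be the graded free $B$-module with basis
$$y\ \text{ of degree }1,\qquad u_{ij}\ \text{ of degree }j\qquad(1\le i\le s,\ 0\le j\le b_i).$$
Define a $B$-linear action of $z$ on $V$ by
$$zu_{ij}=u_{i,j+1}\ \ (j<b_i),\qquad zu_{i,b_i}=f_iy,\qquad zy=0 .$$
This action has degree one and $z^NV=0$, so $V$ is a graded $C$-module.

Let $\Gamma=C\oplus V$ be the idealization, in which $V^2=0$. The ring $\Gamma_0$ is Artinian local, with maximal ideal $\mathfrak u=\bigoplus_iku_{i0}$. The algebra $\Gamma$ is generated over $\Gamma_0$ by the degree one elements $x_1,\dots,x_d,z,y$. It is finite and free over $B$, so it is Cohen–Macaulay of dimension $d$.

Let $R$ be the localization of $\Gamma$ at $\mathfrak u\oplus\Gamma_+$, and put
$$I=\Gamma_+R,\qquad J=(x_1,\dots,x_d)R,\qquad\mathfrak q=J+zR .$$
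Since $\Gamma$ is finite over $B$, the ideal $J$ is a minimal reduction of $I$. Since $z$ is nilpotent, it is also a minimal reduction of $\mathfrak q$. We identify $T_i$ with $x_i$.

*Part 1.* We have $G(I)\cong\Gamma$, which is Cohen–Macaulay. Also $\mathfrak u\Gamma=\bigoplus_{i,j}Bu_{ij}\oplus\mathfrak ay$. Hence, as a $B$-module,
$$F(I)\cong\Gamma/\mathfrak u\Gamma\cong C\oplus(B/\mathfrak a)(-1).\tag{15}$$
Since $C$ is free over $B$, we get $\operatorname{depth}F(I)=\operatorname{depth}B/\mathfrak a$.

By Lemma 4.3(c), $H_i(S_{\mathfrak m})\cong H_i(\mathfrak a(-1))$ for $i\ge1$. So (4) gives
$$D_{\mathfrak m}(t)=D_{\mathfrak a(-1)}(t)=\sum_it^{b_i+1}-\kappa_{\mathfrak a(-1)}(t).$$
By (3) and (13), $\delta_1(\mathfrak m)=s-1$ and $\delta_2(\mathfrak m)=\Delta$.

*Part 2.* Let $\mathfrak n=B_+$, with $\mathfrak n^m=B$ for $m\le0$. In the given $B$-basis of $\Gamma$,
$$(\mathfrak n,z)^n\Gamma=\bigoplus_{j<N}\mathfrak n^{n-j}z^j\ \oplus\ \bigoplus_{i,j}\mathfrak n^{n-j}u_{ij}\ \oplus\ \Big(\mathfrak n^n+\sum_i\mathfrak n^{n-1-b_i}f_i\Big)y .$$
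The coefficient ideal of $y$ equals $\mathfrak n^n+[\mathfrak a]_{n-1}$, where $[\mathfrak a]_{n-1}$ is the component of degree $n-1$.

So $S_R=\bigoplus_n\mathfrak q^n/J^n$ is the direct sum of $\mathfrak a(-1)$ and modules of the form $\bigoplus_n\mathfrak n^{n-j}/\mathfrak n^n$. The latter are filtered by shifts of $k[T]$, so they have no higher Koszul homology. Thus $H_i(S_R)\cong H_i(\mathfrak a(-1))$ for $i\ge1$, and the defects are the same as in part 1.

If $s\ge2$, then $\operatorname{pd}\mathfrak a\ge1$. Lemmas 4.1 and 4.3 give $d-\operatorname{depth}G(\mathfrak q)=1+\operatorname{pd}\mathfrak a=\operatorname{pd}B/\mathfrak a$. ∎

**Proof of the existence statement in Theorem B.** The pair $(0,d)$ occurs for $I=J$. Theorem C with $\mathfrak a=(x_1)$ and $\mathfrak a=(x_1,x_2)$ gives $(0,d-1)$ and $(1,d-2)$.

For the remaining pairs, fix $s\ge3$ and $2\le p\le d$. It suffices to find a homogeneous ideal in $p$ variables with exactly $s$ minimal generators and quotient of depth zero. After adjoining $d-p$ variables, Theorem C then gives the pair $(s-1,d-p)$.

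For $p=2$ take $(u,v)^{s-1}$. For $p=3$ take $(u,v)^{s-2}+(w)$. For $p=b+2\ge4$, start from McCullough's ideal [M]
$$(u^b,\ v^b,\ f)\subset k[u,v,w_0,\dots,w_{b-1}],\qquad f=\sum_{i=0}^{b-1}w_iu^iv^{b-1-i}.$$
Add $s-3$ distinct monomials in $w_0,w_1$ of degree $2b+s$. The resulting $s$ generators are minimal: the first three are minimal and have lower degree, and the others are linearly independent modulo $(u,v)$.

The monomial $\mu=u^{b-1}v^{b-1}$ is not in this ideal, as one sees by setting all $w_i=0$. In the quotient it is killed by $u$ and $v$. It is also killed by each $w_i$, because
$$w_i\mu\equiv u^{b-1-i}v^if\pmod{(u^b,v^b)}.$$
So the quotient has depth zero. ∎

**Proof of Corollary D.** Apply Theorem A(1) to the ideal $I$ of Theorem C. Here $\gamma=d$ and $\delta(\mathfrak m)=\Delta\le\sum\deg f_i$. This gives the first inequality.

For the second we use a variant of McCullough's construction. Take variables $u_1,\dots,u_{2r}$, and one variable $w_\sigma$ for each $r$-subset $\sigma$ of $\{1,\dots,2r\}$. Write $u^\sigma=\prod_{i\in\sigma}u_i$, and put
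$$\mathfrak a=(u_1^2,\dots,u_{2r}^2,f),\qquad f=\sum_\sigma w_\sigma u^\sigma .$$
The degrees of the generators sum to $5r+1$.

The monomial $\mu=u_1\cdots u_{2r}$ is not in $\mathfrak a$, as one sees by setting all $w_\sigma=0$. We have $u_i\mu\in\mathfrak a$ for all $i$. Also $w_\sigma\mu\equiv u^{\sigma^c}f$ modulo the squares, where $\sigma^c$ is the complement of $\sigma$. So the quotient has depth zero, and its projective dimension is the number of variables, $2r+\binom{2r}r$.

For the last assertion, apply Theorem C(2) to the ideal constructed in the preceding proof with $s=3$ and $p=d$. ∎

**Remark 5.1 (small defects).** The bounds of Theorem B(1) for $\delta_2=2$ and $\delta_2=3$ are attained. Take $\mathfrak a=(x_1,x_2)$ and $\mathfrak a=(x_1,x_2,x_3)$ in Theorem C.

**Remark 5.2 (the term $\gamma+1$ is needed).** In $k[[x_1,\dots,x_d]]$, let $I$ be generated by all quartic monomials except $\mu=x_1^2x_2^2$, and let $J=(x_1^4,\dots,x_d^4)$. Then $\mathfrak mI=\mathfrak m^5$. Hence $\mathfrak mI^n=\mathfrak m^{4n+1}$ and $J\cap\mathfrak mI^n=J\mathfrak mI^{n-1}$ for $n\ge1$.

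The inequality $g_1\ge\sum_{n\geq1}\lambda((\mathfrak mI^n+J)/J)-1$ of [JV, Proposition 4.1] now gives $\delta_1(\mathfrak m)=0$, so $\delta(\mathfrak m)=0$. But $\mu\notin I$ and $J\mu\subseteq I^2$, so $\gamma=0$. By Theorem A(1), $\operatorname{depth}F(I)=1$ for every $d\ge2$.

**Remark 5.3 (the Cohen–Macaulay criterion has no such extension).** Jayanthan and Verma also proved that, when $\gamma\ge d-1$, the ring $F$ is Cohen–Macaulay if and only if
$$\tau:=g_1+\lambda(R/K)-\sum_{n\ge1}\lambda\big((KI_n+JI_{n-1})/JI_{n-1}\big)$$
vanishes [JV, Theorem 4.3]. The multiplicity of $F$ is $e(F)=e_1-g_1$, so in general
$$\lambda(F/TF)-e(F)=\tau+\delta_1(R).$$
For the ideals $I$ of Theorem C we have $\delta_1(R)=0$, and (15) gives $\tau=1$. Their fiber cones have every depth from $0$ to $d-1$. Hence no function of $\tau$ bounds $d-\operatorname{depth}F$, even when $G$ is Cohen–Macaulay.
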